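\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Current algebras and general symmetries of K3 $\sigma$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetries of K3 $\sigma$-models have been classified under the assumption that they fix the $\N=(4,4)$ superconformal algebra, and the Mathieu group $\MM_{24}$ does not occur. We show that this conclusion survives when the assumption is dropped. We first prove that the holomorphic currents commuting with the R-symmetry generate one of $27$ explicit affine algebras, at least $23$ of which are realised. We deduce that the non-abelian composition factors of a finite group of symmetries, whether or not it preserves any supersymmetry, are among $A_5$, $A_6$, $A_7$, $L_2(7)$, $L_2(11)$ and $L_3(4)$. In particular, no sporadic group acts on a K3 model.
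\end{abstract}

\section{Introduction}

A non-linear $\sigma$-model on K3 is a unitary conformal field theory with $\N=(4,4)$ supersymmetry and central charge $c=6$ \cite{NW}. Its elliptic genus is independent of the moduli, and has the expansion
\be\label{genus}
\phi_{K3}=20\,ch^{short}_{\frac14,0}-2\,ch^{short}_{\frac14,\frac12}+90\,ch^{long}_{\frac54,\frac12}+462\,ch^{long}_{\frac94,\frac12}+\ldots
\ee
in Ramond characters $ch_{h,\ell}$ of the $\N=4$ algebra. Eguchi, Ooguri and Tachikawa noticed that the multiplicities of the long characters are dimensions of representations of $\MM_{24}$ \cite{EOT}, and the existence of suitable representations at all levels was proved by Gannon \cite{Gannon}. The simplest explanation would be a K3 model on which $\MM_{24}$ acts. Gaberdiel, Hohenegger and Volpato (GHV) excluded this for symmetries that fix the $\N=(4,4)$ algebra and the spectral flow operators \cite{GHV,Vol12}. Their classification was later refined and extended to singular models \cite{Huy,HoMa,CHVZ}, always under the same restriction.

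\medskip

The restriction is a substantial one. Harvey and Moore pointed out that $\N=(4,1)$ supersymmetry suffices for the decomposition \eqref{genus}, and that the group preserving it is in general larger \cite{HM}. They studied this group in the model of Gaberdiel, Taormina, Volpato and Wendland (GTVW) \cite{GTVW}, and asked for an analogue of the GHV theorem. The $\N=(4,1)$ groups of two Gepner models are given by Ooguri and Yamashita \cite{OY}. As far as we know, no general result is available once the restriction is lifted (compare the remarks in \cite{Vol19}). The difficulty is that a symmetry need not even map the $\N=4$ algebra to itself. The GTVW model, for example, has $64$ holomorphic fields of weight $3/2$, of which the supercurrents are only four.

\medskip

In this paper we show that these additional fields are completely controlled by the holomorphic currents, and we classify the latter. The outcome is a list of $27$ affine algebras (Theorem 1), which plays for K3 models the role that the list of Schellekens \cite{Sch} plays for meromorphic theories at $c=24$. Current algebras of particular K3 models were known before \cite{NW,GTVW}, and the $\N=1$ theories whose bosonic part is a WZW algebra were classified, outside type E, by Johnson-Freyd \cite{JF}. We assume neither rationality nor that the currents saturate the central charge. Combining the list with the GHV theorem, we determine all the simple groups that can be involved in a finite group of symmetries of a K3 model (Theorem 2). The group $\MM_{24}$ is not among them.

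Our starting point generalises an observation of \cite{HM}, where the supercurrents of the GTVW model are related to the perfect five-qubit quantum code. We find that in \emph{every} K3 model the supercurrents form a perfect code, with the zero modes of the currents in the role of the errors.

\medskip

Section 2 establishes this property, together with a unitarity bound. In section 3 we use the two to classify the current algebras, and in section 4 we derive the consequences for symmetry groups. Section 5 discusses what this means for Mathieu Moonshine and what is left open.

\section{Currents and supercurrents}

All models are taken to be non-singular, so that the spectrum is discrete. The $24$ R-R ground states consist of one multiplet with isospins $(\ell,\tilde\ell)=(\frac12,\frac12)$ and $20$ singlets. Let $V=\bigoplus_h V_h$ be the space of holomorphic NS-NS fields. The classification of currents uses only the following properties.
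\begin{itemize}
\item[(V1)] $V$ is a unitary vertex operator superalgebra with a unique vacuum and $\dim V_h<\infty$. Its stress tensor belongs to an $\N=4$ subalgebra with $c=6$.
\item[(V2)] The eigenvalues of the R-charge $J^3_0$ on $V_h$ lie in $h+\ZZ$.
\item[(V3)] $V_{1/2}=0$.
\end{itemize}
Property (V2) holds because spectral flow maps $V$ to R-R states, which have integer spin. Property (V3) holds because a field of weight $1/2$ would flow to a R-R ground state with $(\ell,\tilde\ell)=(0,\frac12)$.

The R-currents $J^3,J^\pm$ generate $su(2)_1$. The supercurrents $G^+_a$, $a=1,2$, and their adjoints $G^-_a$ satisfy
\be\label{N4}
\{G^-_{a,r},G^+_{b,s}\}=\delta_{ab}\Bigl(2L_{r+s}-2(r-s)J^3_{r+s}+(2r^2-\tfrac12)\delta_{r+s,0}\Bigr)\ ,
\ee
and $[J^+_m,G^-_{a,r}]$ is a non-zero multiple of $G^+_{b,m+r}$ with $b\neq a$.

The primaries of $su(2)_1$ are singlets or doublets. By (V2) and (V3), the currents orthogonal to the R-currents are therefore singlets, and $V_{3/2}$ consists of doublets. The former generate a reductive affine algebra commuting with $su(2)_1$. We denote it by $\g$, and use the same symbol for the real span of its Hermitian currents. The levels of its simple factors are positive integers, and its Sugawara central charge obeys $c(\g)\le 5$. Let $d=\dim\g$, and let $X_1,\ldots,X_d$ be a basis that is orthonormal for the two-point function $X\cdot Y$. When a current acts on a state without a mode index, its zero mode is meant.

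Let $U\subset V_{3/2}$ be the subspace with $J^3_0=1/2$. It is a unitary representation of $\g$, and it is annihilated by the positive modes of all currents. If $x^\dagger$ denotes the field adjoint to $x$, then $jx:=J^+_0x^\dagger$ is an antiunitary map of $U$ with
$$ j^2=-1\ ,\qquad jX=-Xj\quad (X\in\g)\ . $$
The states $u_a:=G^+_a/2$ are orthonormal. They span a $j$-invariant plane $E\subset U$, and we choose their phases so that $u_2=ju_1$. Finally, (V3) and skew-symmetry of the operator product give
\be\label{skew}
x_{-1/2}X=-X_0\,x\ ,\qquad x\in V_{3/2}\ ,\quad X\in V_1\ .
\ee

\medskip

\noindent{\bf Lemma 1:} {\it The vectors $u_a$ and $\sqrt2\,X_Au_a$, with $a=1,2$ and $A=1,\ldots,d$, form an orthonormal basis of $U$. In particular, $\dim U=2+2d$ and $\g$ acts faithfully on $U$.}

\smallskip

\noindent{\it Proof.} For $X,Y\in\g$, equations \eqref{N4} and \eqref{skew} give
\begin{align*}
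4\langle Xu_a,Yu_b\rangle&=\delta_{ab}\langle X,(2L_0-2J^3_0)Y\rangle=2\delta_{ab}\,X\cdot Y\ ,\\
4\langle u_a,Xu_b\rangle&=-\delta_{ab}\langle 0|(2L_1-4J^3_1)X\rangle=0\ ,
\end{align*}
so the vectors are orthonormal. Let $w\in U$ be orthogonal to all of them. By \eqref{skew}, $w$ is orthogonal to $G^\pm_{a,-1/2}V_1$, so that $G^\pm_{a,1/2}w=0$. At level one we also have $\|J^+_{-1}w\|^2=\langle w,(1-2J^3_0)w\rangle=0$. Acting with $G^-_{1,1/2}$ on $J^+_{-1}w=0$ yields $G^+_{2,-1/2}w=0$. By \eqref{N4} this state has squared norm $2\|w\|^2$, and hence $w=0$. \qed

\medskip

The last step is the familiar fact that long $\N=4$ representations at $c=6$ have singlet NS primaries \cite{ET}. Our second constraint involves the operator $\Omega:=\sum_AX_A\otimes X_A$ on $U\otimes U$.

\medskip

\noindent{\bf Lemma 2:} {\it The eigenvalues of $\Omega$ on $\Lambda^2U$ are at most $1/2$.}

\smallskip

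\noindent{\it Proof.} Define non-negative operators $M_r$ on $U\otimes U$ by
$$\langle x\otimes y,M_r\,x'\otimes y'\rangle=\langle x_{-r}y,x'_{-r}y'\rangle\ .$$
The commutator formula for vertex operators reads
$$ \{x^\dagger_r,x'_{-r}\}=S+(r+\tfrac12)W_0+\tfrac12(r^2-\tfrac14)\langle x,x'\rangle\ ,$$
where $S$ is independent of $r$ and $W=x^\dagger_{1/2}x'\in V_1$. By \eqref{skew}, $W=-\sum_Y\langle x,Yx'\rangle Y$, where $Y$ runs over $\sqrt2J^3,X_1,\ldots,X_d$. Let $F$ be the flip of $U\otimes U$, and put $\hat\Omega:=\sum_YY\otimes Y=\Omega+\frac12$. Taking matrix elements between $y$ and $y'$, and regarding those of $S$ as an operator on $U\otimes U$, we obtain
$$ M_{1/2}+\hat\Omega F=S-\hat\Omega\ ,\qquad M_{3/2}+F=S-2\hat\Omega+1\ ,\qquad M_{5/2}=S-3\hat\Omega+3\ .$$
Eliminating $S$ gives
\be\label{norms}
M_{3/2}=M_{1/2}+(1-F)(1-\hat\Omega)\ ,\qquad M_{5/2}=M_{1/2}+3-(2-F)\hat\Omega\ .
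\ee
By skew-symmetry, $x_{-1/2}y-y_{-1/2}x$ is the derivative of a current with $J^3_0=1$. It is thus a multiple of $\partial J^+$, which is $\g$-invariant. It follows that $M_{1/2}$ vanishes on the non-trivial isotypic components of $\Lambda^2U$, and there $1-2\Omega=M_{3/2}\ge0$. On invariant tensors, $\Omega=-\sum_AX_A^2\otimes1\le0$. \qed

\medskip

It is useful to rewrite Lemma 1 as a completeness relation. Let $\theta:=u_1\otimes u_2-u_2\otimes u_1$, and let $\iota:=\sum_ee\otimes je$, where $e$ runs over any orthonormal basis of $U$. Using the basis of Lemma 1, we find
\be\label{master}
(1-2\Omega)\,\theta=\iota\ .
\ee

Decompose $U$ orthogonally into \emph{blocks}, {\it i.e.} minimal subspaces $B$ invariant under $\g$ and $j$. Either $B=R=jR$ or $B=R\oplus jR$, with $R$ irreducible, and we call these $R$ and $jR$ the \emph{summands} of $U$. The projection of $E$ to $B$ commutes with $j$, so it multiplies all squared norms by the same number $p_B$. We have $\sum_Bp_B=1$, and $p_B>0$ because $E$ generates $U$.

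Let $f_R:E\to R$ be the projection, which has rank one or two, and put $P_R:=f_Rf_R^\dagger$. The component of $\theta$ in $R\otimes R'$ is
$$\theta_{RR'}=f_Ru_1\otimes f_{R'}u_2-f_Ru_2\otimes f_{R'}u_1\ .$$
By \eqref{master}, $\Omega=1/2$ on $\theta_{RR'}$ if $R'\ne jR$. Under the identification $x\otimes jy\leftrightarrow|x\rangle\langle y|$, the component with $R'=jR$ becomes
\be\label{PR}
P_R+2\sum_AX_AP_RX_A=1_R\ .
\ee
Hence $\Omega=1/2$ also on the tensor that corresponds to the traceless part of $P_R$. The trace of \eqref{PR} gives
\be\label{pB}
p_B=\frac{\dim B}{2+4C_B}\ ,
\ee
where $C_B$ is the eigenvalue of $\sum_AX_A^2$ on $B$.

\section{Current algebras of K3 $\sigma$-models}

The constraints of section 2 leave only finitely many possibilities.

\medskip

\noindent{\bf Theorem 1:}
{\it Let $V$ satisfy {\rm (V1)--(V3)}. Then $\g$ is one of the following $27$ algebras:
\begin{list}{{\rm (\roman{enumi})}}{\usecounter{enumi}}
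\item $u(1)^r$, with $r=0,1,2,3$ or $5$
\item $su(2)_1\oplus\g'$, where $\g'$ is a (possibly empty) sum of copies of
$$u(1)\ ,\qquad su(2)_4\ ,\qquad su(2)_2^2\ ,\qquad su(2)_1^4\ ,\qquad so(5)_2\ ;$$
these are assigned the sizes $1,2,3,4,4$, and the total size is at most $4$
\item $su(3)_3\oplus u(1)$,\ \ $su(2)_8\oplus u(1)$,\ \ $su(2)_3\oplus u(1)$,\ \ $su(2)_3\oplus u(1)^2$,\ \ $su(2)_5$
\item $su(2)_5\oplus u(1)$,\ \ $su(2)_2\oplus su(2)_3$,\ \ $su(2)_2\oplus su(2)_3\oplus u(1)$,\ \ $su(2)_{21}$.
\end{list}
The $23$ algebras in {\rm (i)--(iii)} are realised in K3 models.}

\smallskip

\noindent(Subscripts denote levels. Case (ii) comprises $13$ algebras. We do not know whether the four algebras in (iv) are realised.)

\medskip

The proof occupies the rest of this section. We first reduce to sums of $su(2)$ and $u(1)$ factors, then treat three cases in turn, and finally give the realisations.

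\subsection{Simple factors of higher rank}

Let $\s\subset\g$ be a simple factor of level $k$ and rank at least two.

Suppose that $k=1$, and let $H$ be the coroot of a long root. Its eigenvalues on $U$ are $0,\pm1$, while $\|Hu_a\|^2=\frac12H\cdot H=1$. So $E$ is orthogonal to the kernel of $H$, and likewise to the kernels of all conjugates of $H$. These kernels span a $\g$-invariant subspace, which must vanish because $E$ generates $U$. Thus every weight of $U$ pairs to $\pm1$ with every long root. This is impossible if the long roots contain an $A_2$ system. Otherwise $\s$ is of type $C_n$, and the highest weights must be $(1,\ldots,1)$. But this representation also has the weight $(1,\ldots,1,0,0)$, a contradiction.

Now let $k\ge2$, and normalise the quadratic Casimir of $\s$ to be $2h^\vee$ on the adjoint. By Lemma 1, its average over the blocks, weighted by $p_B$, is $\frac12k\dim\s$. The possibilities with $c(\s)\le5$ are
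$$
\begin{array}{|c|cccccccc|}\hline
\s&su(3)_2&su(3)_3&su(3)_4&su(3)_5&so(5)_2&so(5)_3&(G_2)_2&su(4)_2\\ \hline
c(\s)&16/5&4&32/7&5&4&5&14/3&5\\
\frac12k\dim\s&8&12&16&20&10&15&14&15\\
\text{maximum}&20/3&12&20/3&20/3&10&21/2&28/3&12\\ \hline
\end{array}
$$
The last row is the largest Casimir available among the integrable highest weights. For $su(3)_4$, $su(3)_5$ and $so(5)_3$ we have also used that $c(\s)>4$ forces $\g=\s$, so that $U$ is a self-conjugate representation of dimension $18$, $18$ and $22$, respectively.

Only $su(3)_3$ and $so(5)_2$ survive, and for these every summand must attain the maximum. So $U$ is a sum of copies of ${\bf 10}$ and $\overline{\bf 10}$ in the first case, and of ${\bf 14}$ in the second. The remainder of $\g$ has $c\le1$, and is $0$, $u(1)$ or $su(2)_1$. The condition $\dim U=2+2d$ then leaves
$$ \g=su(3)_3\oplus u(1)\ ,\quad U={\bf 10}\oplus\overline{\bf 10}\ ;\qquad\qquad \g=so(5)_2\oplus su(2)_1\ ,\quad U=({\bf 14},{\bf 2})\ .$$

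From now on, $\g=\bigoplus_isu(2)_{k_i}\oplus u(1)^r$. A summand $R$ has spins $n_i/2$, with $n_i\le k_i$, and a charge $q\in\RR^r$. The summand $jR$ has the same spins and charge $-q$. We put
$$\xi_i:=\frac{n_i}{k_i}\ ,\qquad m:=\min_{n_i\neq0}\xi_i\ ,\qquad \lambda\cdot\lambda':=\sum_i\frac{n_in'_i}{2k_i}\ ,$$
so that $C_B=\lambda^2+\sum_i\xi_i+q^2$. Lemma 1 gives the sum rules
\be\label{sum}
\sum_Bp_B\,n_i(n_i+2)=3k_i\ ,\qquad \sum_Bp_B\,(q\cdot\zeta)^2=\tfrac12\zeta^2\quad(\zeta\in\RR^r)\ .
\ee
The largest eigenvalue of $\Omega$ on $R\otimes R'$ is $\lambda\cdot\lambda'+q\cdot q'$, and it is attained only on the component with maximal spins. The largest eigenvalue on $\Lambda^2R$ is $\lambda^2+q^2-2m$. Lemma 2 and \eqref{master} therefore imply:
\begin{itemize}
\item[(a)] For distinct summands, $\lambda\cdot\lambda'+q\cdot q'\le\frac12$. Equality holds if $R'\neq jR$ and $\theta_{RR'}\neq0$. It also holds if $R'=jR$ and $P_R$ is not a scalar, and then the traceless part of $P_R$ has maximal spins.
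\item[(b)] If $\dim R>1$, then $\lambda^2+q^2-2m\le\frac12$. Equality holds if $R\ne jR$ and $f_R$ has rank two, and also if $R=jR$ and $\dim R>2$.
\end{itemize}

\subsection{Algebras with a factor at level one}

Suppose that $\g$ contains a factor $su(2)_1$. By \eqref{sum}, every summand is a doublet under it, so this factor contributes $\frac12$ to each $\lambda\cdot\lambda'$. By (a), applied to $R'$ and $jR'$, two different blocks share no other $su(2)$ factor and have orthogonal charges. Hence $\g=su(2)_1\oplus\bigoplus_B\g_B$, where $\g_B$ acts only on $B$ and contains at most one $u(1)$.

Write $B=\CC^2\otimes B'$, where $B'$ is the complexification of a real irreducible representation of $\g_B$. Its dimension $D$ is $\prod_i(n_i+1)$ if $q=0$ and $\sum_in_i$ is even, and twice this product otherwise. Here $i$ runs over the factors of $\g_B$, of which there are at most four. Put $\rho_B:=4p_B$. The sum rules give $p_B(C_B-\frac32)=\frac12\dim\g_B$, so that \eqref{pB} and \eqref{sum} become
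$$ \rho_B=D-\dim\g_B\ ,\qquad 12k_i=\rho_B\,n_i(n_i+2)\ ,\qquad \rho_B\,q^2=2\quad\text{if }q\neq0\ .$$
Thus the $\rho_B$ are positive integers with sum $4$. The labels $(n_i)$ for which $1\le D-\dim\g_B\le4$ are listed below, with a subscript $q$ for charged blocks:
$$
\begin{array}{|c|cccccccccccc|}\hline
(n_i)&()&()_q&(1)&(4)&(6)&(2)_q&(3)_q&(1,3)&(2,2)&(1,1)_q&(1,1,2)&(1^4)\\ \hline
\rho_B&1&1&1&2&4&2&4&2&3&1&3&4\\
k_1&&&\frac14&4&16&\frac43&5&\frac12&2&\frac14&\frac34&1\\ \hline
\end{array}
$$
Levels must be integers. Moreover, including the factor $su(2)_1$, the block $(6)$ has $\lambda^2-2m=7/8$ and violates (b), while $(3)_q$ has $\lambda^2-q^2=9/10$ and violates (a). What remains is $\g_B=0$, $u(1)$, $su(2)_4$, $su(2)_2^2$ or $su(2)_1^4$, with $\rho_B=1,1,2,3,4$. Together with $so(5)_2$, this gives case (ii).

\subsection{Non-abelian algebras with all levels at least two}

We first show that every $f_R$ has rank two. Suppose that $\dim R>1$ and $P_R=p_B|v\rangle\langle v|$ for a unit vector $v$, so that $R\neq jR$. By (a), $\lambda^2-q^2=\frac12$. Since $k_i\ge 2$, $R$ is not a doublet. The traceless part of $P_R$ has maximal spins, and is therefore orthogonal to the generators of the $su(2)$ factors. So these generators have vanishing expectation value in $v$. The expectation value of \eqref{PR} now gives $p_B(1+2q^2)=1$, that is, $2p_B\lambda^2=1$.

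Every other block has a summand $R'$ with $\theta_{RR'}=v\otimes w\neq0$. The expectation value of $\Omega$ in this state is $q\cdot q'$, so $q\cdot q'=\frac12$, and (a) forces $\lambda\cdot\lambda'=0$. Thus $B$ is the only block on which its $su(2)$ factors act, and \eqref{sum} yields
$$1=2p_B\lambda^2=\sum_i\frac{3n_i}{n_i+2}\ .$$
This holds only for a doublet, a contradiction.

Hence $f_R$ has rank two whenever $\dim R>1$, and then $\theta_{RR'}\neq0$ for all $R'$. If $R'$ lies in a different block, (a) is an equality for both $R'$ and $jR'$, so that
\be\label{pair}
\lambda\cdot\lambda'=\tfrac12\ ,\qquad q\cdot q'=0\ .
\ee
In particular, there are no one-dimensional summands. Furthermore, $r$ is the number of charged blocks, and $p_Bq^2=\frac12$ for each of them. We now determine the possible blocks.

\medskip

\noindent{\it Blocks with $R\neq jR$.} Here (b) is an equality. For a doublet of $su(2)_k$ this gives $q^2=(k+3)/2k$ and $p_B=k/(k+3)$. If $\dim R\ge3$, then $P_R$ is not a scalar and $\lambda^2-q^2=\frac12$. Therefore
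$$q^2=m\ ,\qquad p_B=\frac1{2m}\ ,\qquad \sum_in_i\xi_i=1+2m\ .$$
From $p_B\le1$ we get $m\ge\frac12$, and so $\sum_in_i\le4$. If some $n_i=1$, or if $(n_i)=(2,2)$, then $m=\frac12$ and $p_B=1$. The sum rule then requires $k_i=1$ or $k_i=8/3$, which is impossible. We are left with a single factor and $(n-2)\xi=1$. The solutions are $(n,k,p_B)=(3,3,\frac12)$ and $(4,8,1)$.

\medskip

\noindent{\it Blocks with $R=jR$.} Here $q=0$ and $|n|:=\sum_in_i$ is odd. For a doublet, \eqref{pB} again gives $p_B=k/(k+3)$. Otherwise (b) is an equality, and
\be\label{quat}
\sum_in_i\xi_i=1+4m\ ,\qquad p_B=\frac{\dim R}{4(1+2m+\sum_i\xi_i)}\le1\ .
\ee
Since $c(\g)\le5$, at most three factors act on $R$.

With one factor, $k=n(n-4)$ and $p_B=(n+1)(n-4)/(4n-4)$. The solutions are $(n,k,p_B)=(5,5,\frac38)$ and $(7,21,1)$.

With two factors, the first equation in \eqref{quat} gives $\xi_1+\xi_2\le1+(6-|n|)m$. The second then gives $\dim R\le8+4(8-|n|)m$. As $m\le1$ and $\dim R\ge2|n|$, this excludes $|n|\ge7$. Three cases remain.
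\begin{itemize}
\item $(n_i)=(2,1)$. Then $m=\xi_2$, and $(k_1,k_2,p_B)=(2,3,\frac12)$ or $(3,9,\frac34)$. In both cases the sum rule for the second factor can only be met if all other blocks have the maximal value $n'_2=k_2$. By \eqref{pair} they then have $n'_1=0$. The sum rule for the first factor becomes $8p_B=3k_1$, which is false.
\item $(n_i)=(4,1)$. Then $m=\xi_2$, $k_1=16k_2/(k_2+3)$ and $p_B=2k_2/(k_2+3)$. This forces $k_2=3$ and $p_B=1$, in conflict with the sum rule for the second factor.
\item $(n_i)=(3,2)$. If $m=\xi_1$, then $\xi_2=(1+m)/2$, so $k_2\le3$ and $m=1$ or $\frac13$. The bound $p_B=6/(3+7m)\le1$ selects $m=1$. If $m=\xi_2$, then $p_B=9/(4+11m)$ requires $k_2\le4$, and $k_1=9k_2/(k_2+4)$ requires $k_2=2$. Either way, $(k_1,k_2,p_B)=(3,2,\frac35)$.
\end{itemize}

With three factors, $c(\g)\le5$ forces $\g=su(2)_2^2\oplus su(2)_k$ with $k\le4$, so $\dim R\le20$. Up to exchanging the first two factors, $(n_i)$ is $(1,1,1)$, $(1,1,3)$, $(2,2,1)$ or $(1,2,2)$. The first equation in \eqref{quat} reads, respectively, $1/k=4/k$, $k=9/2$, $k=1$ and $k=8$. None of these is allowed.

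\medskip

Apart from neutral or charged doublets, the possible blocks are thus
$$
\begin{array}{|c|ccccc|}\hline
\text{acting factors}&su(2)_8\oplus u(1)&su(2)_{21}&su(2)_3\oplus u(1)&su(2)_5&su(2)_3\oplus su(2)_2\\ \hline
R&{\bf 5}_q&{\bf 8}&{\bf 4}_q&{\bf 6}&({\bf 4},{\bf 3})\\
p_B&1&1&1/2&3/8&3/5\\ \hline
\end{array}
$$
The first two exhaust $U$. Two doublets have $\lambda\cdot\lambda'<\frac12$, and any two blocks of the last three types have $\lambda\cdot\lambda'=0$ or $\lambda\cdot\lambda'\ge1$. By \eqref{pair}, in all other cases $U$ consists of one block of the last three types and one doublet of a factor acting on it. The condition $\sum_Bp_B=1$ fixes the level of this factor to be $3$, $5$ and $2$, respectively. A charged doublet adds one further $u(1)$. Together with $su(3)_3\oplus u(1)$, this gives cases (iii) and (iv).

\subsection{Abelian algebras}

If $\g=u(1)^r$, then $r=c(\g)\le5$, and it remains to exclude $r=4$. In that case there are five two-dimensional blocks, with $p_B=1/(1+2q^2)$ and hence $q\ne0$.

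Fix a summand $R_1$ and rotate the basis of $E$ so that $f_{R_1}u_2=0$. By (a), each of the other blocks has a summand with $q_1\cdot q'=\frac12$. Let $R_\alpha$, $\alpha=2,\ldots,5$, be the conjugates of these. Then $\theta_{R_1R_\alpha}=0$, so $f_{R_\alpha}u_2=0$, and
$$u_1=\sum_{\alpha=1}^5\sqrt{p_\alpha}\,x_\alpha$$
with unit vectors $x_\alpha\in R_\alpha$. Now (a) gives $q_\alpha\cdot q_\beta=-\frac12$ for all $\alpha\neq\beta$, and Lemma 1 gives $\sum_\alpha p_\alpha q_\alpha=0$. With respect to the five currents $\sqrt2J^3,X_A$, the states $x_\alpha$ therefore have mutually orthogonal charges $\nu_\alpha$, with $\nu_\alpha^2=1/(2p_\alpha)$. The charge of $J^+$ is $\gamma=2\sum_\alpha p_\alpha\nu_\alpha$.

Let $x=x_\alpha$. Since $V_1$ is neutral under $\g$, the state $x_{-1/2}x$ is an $su(2)_1$ primary with $J^3_0=1$, and so it vanishes. By \eqref{norms}, $x_{-3/2}x=0$, and $y_\alpha:=x_{-5/2}x$ has squared norm $3-\nu_\alpha^2$. This state has weight $4$ and charge $2\nu_\alpha$, and it is primary for the five currents. A non-zero state of charge $\delta$ has weight at least $\delta^2/2$. Hence $\nu_\alpha^2=3$ or $\nu_\alpha^2\le2$, that is, $p_\alpha=\frac16$ or $p_\alpha\ge\frac14$. This leaves
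$$(p_\alpha)=(\tfrac16,\tfrac16,\tfrac16,\tfrac14,\tfrac14)\qquad\text{or}\qquad(\tfrac16,\tfrac16,\tfrac16,\tfrac16,\tfrac13)\ .$$

Let $L$ be the set of charges $\delta$ for which $V$ contains a non-zero state of weight exactly $\delta^2/2$. Such a state has weight zero for the coset Virasoro algebra, so by unitarity it is annihilated by the coset $L_{-1}$. Its field is therefore a free boson vertex operator, whose zero mode part is an invertible operator shifting charges by $\delta$ (see \cite{DL}). Thus $L$ is a group, and shifts by $L$ map primaries of the five currents to primaries with the same coset weight.

In the first case, $L$ contains $\gamma,\nu_1,\nu_2,\nu_3,2\nu_4$ and $2\nu_5$. It then contains
$$3\gamma-\nu_1-\nu_2-\nu_3-2\nu_4-2\nu_5=-\tfrac12(\nu_4+\nu_5)\ ,$$
which has squared length one. This contradicts (V3). In the second case, $L$ contains $3\gamma-\nu_1-\ldots-\nu_4=2\nu_5$. The state $y_5$ is non-zero and has coset weight $4-3=1$. Shifting it by $-2\nu_5$ produces a neutral current orthogonal to the five given ones, again a contradiction. This proves the necessity of the list.

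\subsection{Realisations}

We use standard orbifold constructions. Consider first a geometric K3 orbifold $T^4/\Gamma$, with $\Gamma\subset SU(2)$. Its twisted sectors contain no holomorphic fields. So $\g$ is the $\Gamma$-invariant part of $su(2)_1\oplus\mathfrak h$, where $su(2)_1$ consists of fermion bilinears and $\mathfrak h$ is the rank four current algebra of the bosonic torus model. Let $\Delta$ be the root system of $\mathfrak h$. The invariant part of $su(2)_1$ is $su(2)_1$ for $\Gamma=\ZZ_2$, it is $u(1)$ for larger cyclic groups, and it vanishes for the quaternion group $Q_8$.

For $\Gamma=\ZZ_2$, one can take any simply laced $\Delta$ of rank at most four. The group acts by the Chevalley involution, and the components $A_1,A_2,A_3,D_4,A_4$ contribute $u(1)$, $su(2)_4$, $su(2)_2^2$, $su(2)_1^4$, $so(5)_2$. This realises all of (ii). The pairs
$$(\Gamma,\Delta)=(Q_8,\emptyset)\ ,\quad(\ZZ_3,\emptyset)\ ,\quad(\ZZ_6,A_2)\ ,\quad(\ZZ_3,A_2)\ ,\quad(\ZZ_3,A_2^2)$$
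realise (i). For $(\ZZ_3,D_4)$, the generator lifts to an outer automorphism of $so(8)$ with an eight-dimensional fixed algebra, and $\g=su(3)_3\oplus u(1)$. For $(\ZZ_4,A_2^2)$, with generator $(z_1,z_2)\mapsto(z_2,-z_1)$, one gets $su(2)_8\oplus u(1)$.

The GTVW model has $\g=su(2)_1^5$. Its group $\ZZ_2^8:\MM_{20}$ contains a subgroup $A_5\subset\MM_{20}$ that permutes the five factors, on the left as well as on the right \cite{GTVW}. The elements of this $A_5$ have non-zero trace on the R-R ground states, so the orbifolds by $\ZZ_5$, $\ZZ_3$ and $S_3$ satisfy level matching \cite{GV}. Their twisted sectors contain no holomorphic fields, because the right-moving currents are twisted. In particular they have no free fermions, and are again K3 models.

For $\ZZ_5$ we obtain $su(2)_5$. For $\ZZ_3$ we obtain $su(2)_3$ together with the invariants of the other two factors, which by our list must be $u(1)^2$. An involution acts trivially on the factor it preserves, since $su(2)_2^2\oplus u(1)$ is not on the list. So the involutions of $S_3$ fix $su(2)_3$ and exchange the two $u(1)$ factors, and we obtain $su(2)_3\oplus u(1)$. This completes the proof of Theorem 1. \qed

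\section{General symmetries of K3 $\sigma$-models}

By a symmetry we mean any unitary transformation of the model that preserves the operator product expansion and the two stress tensors. Let $\G$ be the group of all symmetries, and let $G\subset\G$ be the subgroup fixing the $\N=(4,4)$ algebra and the spectral flow operators. The GHV theorem \cite{GHV} rests on the standard description of the moduli space of K3 models. In the notation of \cite{Atlas}, it states that one of the following holds:
\begin{itemize}
\item $G=G'.G''$, with $G'\subseteq\ZZ_2^{11}$ and $G''\subset\MM_{24}$ having at least four orbits on $24$ points;
\item $G=\ZZ_3^4.A_6$;
\item $G$ is one of the solvable groups $5^{1+2}.\ZZ_4$ or $3^{1+4}.\ZZ_2.G''$ with $|G''|\in\{1,2,4\}$.
\end{itemize}
Taking this as input, we can pass from $G$ to $\G$.

\medskip

\noindent{\bf Theorem 2:}
{\it Let $K\subset\G$ be the normal subgroup fixing all holomorphic and antiholomorphic fields of weights $1$ and $3/2$, and let $H$ be any finite subgroup of $\G$. Then:
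\begin{list}{{\rm (\roman{enumi})}}{\usecounter{enumi}}
\item $K\cap G$ has index at most two in $K$.
\item The non-abelian composition factors of $H/(H\cap K)$ are among $A_5$, $A_6$ and $L_2(7)$. The last requires a left- or right-moving $su(3)_3$ current algebra.
\item The non-abelian composition factors of $H$ are among
$$A_5\ ,\qquad A_6\ ,\qquad A_7\ ,\qquad L_2(7)\ ,\qquad L_2(11)\ ,\qquad L_3(4)\ ,$$
and each of these groups acts on some K3 model.
\end{list}}

\medskip

\noindent{\it Proof.} (i) The group $K$ fixes the $\N=(4,4)$ algebra. It therefore acts by scalars on the unique multiplet of R-R ground states with $\ell=\tilde\ell=\frac12$, which consists of the spectral flow operators. Since it preserves their two-point function, the scalars are $\pm1$.

\smallskip

(ii) The group $H/(H\cap K)$ embeds in the product of its left- and right-moving images. So it suffices to study the action of $H$ on $V_1\oplus V_{3/2}$, which we do in three steps.

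First, $H$ permutes the simple factors of $V_1$, of which there are at most six. It also permutes the non-zero charges of $V_{3/2}$ under the centre of $V_1$. By section 3, these charges span the dual of the centre and form at most six pairs $\pm q$. The two actions thus factor through subgroups of $S_6$ and of $\ZZ_2^6:S_6$, and contribute only $A_5$ and $A_6$.

Second, the kernel of these actions acts by automorphisms on each simple factor. By Theorem 1, the automorphism group of such a factor is $SO(3)$, $SO(5)$ or $PSU(3).\ZZ_2$. The non-abelian composition factors of finite subgroups of $SO(3)$ and $SO(5)$ are $A_5$ and $A_6$ \cite[Corollary 2]{MZ}. For $PSU(3)$ they are $A_5$, $A_6$ and $L_2(7)$ \cite{Bli}.

Third, the subgroup acting trivially on $V_1$ preserves $U$ and commutes with $\g$ and $j$. It is therefore determined on $V_{3/2}$ by its action on the multiplicity spaces of $U$. If $\g$ is abelian, each weight space is spanned by the projections of $u_1,u_2$, and has dimension at most two. In case (ii) of Theorem 1, the only summand that can be repeated is the doublet with $\g_B=0$. It occurs at most four times, and $j$ gives its multiplicity space a real structure. In cases (iii) and (iv), $U$ is multiplicity free. The subgroup thus acts through a product of copies of $U(2)$ and $O(4)$, and contributes only $A_5$.

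\smallskip

(iii) By (i), (ii) and the GHV theorem, we need only consider the simple subquotients of a group $G''\subset\MM_{24}$ with at least four orbits. Descending through the maximal subgroups in \cite{Atlas}, one finds that the non-abelian simple subquotients of $\MM_{24}$ are the six groups above, together with
$$A_8\ ,\quad L_2(23)\ ,\quad\MM_{11}\ ,\quad\MM_{12}\ ,\quad\MM_{22}\ ,\quad\MM_{23}\ ,\quad\MM_{24}\ .$$
An element of order $23$ has only two orbits, which excludes $L_2(23)$, $\MM_{23}$ and $\MM_{24}$.

An element of order $11$ has cycle shape $1^211^2$. If $G''$ contains one, it has the same four orbits, and is a proper subgroup of $\MM_{22}$. It then lies in $L_2(11)$, the only maximal subgroup of $\MM_{22}$ of order divisible by $11$. This excludes the other three Mathieu groups.

If $G''$ involves $A_8$, it contains an element of order $15$. This has cycle shape $1\cdot3\cdot5\cdot15$, so $G''$ has an orbit of length five and preserves the unique octad containing it. The stabiliser $\ZZ_2^4:A_8$ acts on the octad with kernel $\ZZ_2^4$, and the image of $G''$ lies in $S_5\times S_3$. So $A_8$ is not involved after all.

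Conversely, $A_7$, $L_2(11)$ and $L_3(4)$ are subgroups of $\MM_{24}$ with four orbits, and they contain the other three groups. Every subgroup of the Conway group $Co_0$ that fixes a sublattice of rank at least four of the Leech lattice acts on some K3 model \cite{Huy,CHVZ}, so all six occur. \qed

\section{Discussion}

Theorem 2 shows that no sporadic simple group acts on a K3 model, either directly or as a quotient of a finite group of symmetries. In particular, $\MM_{24}$ cannot be obtained by weakening $\N=(4,4)$ to $\N=(4,1)$, as contemplated in \cite{HM}, or by giving up supersymmetry altogether. The symmetry groups do become larger, but no new non-abelian simple group appears. The theorem does not list the groups $\G$ themselves. Nor does it cover non-invertible symmetries, or $\N=(4,1)$ models that have no $\N=(4,4)$ structure.

\medskip

Theorem 1 also bounds the number of BPS states that the elliptic genus fails to see. The coefficient $90$ in \eqref{genus} is an index. Each current in $\g$ flows to a long multiplet with $h=5/4$ paired with the right-moving short multiplet with $\tilde\ell=\frac12$, and contributes $-2$. The number of such long multiplets paired with $\tilde\ell=0$ is therefore $90+2d$. For a generic $T^4/\ZZ_2$ orbifold one has $d=3$, and the excess states are those studied in \cite{KZ,TW}. Our list shows that
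$$d\in\{0,1,2,\ldots,10,13,15\}\ ,$$
and all these values are realised in cases (i) and (ii). So this number never exceeds $120$, and the bound is attained only for the current algebra of the GTVW model.

\medskip

We have not been able to decide whether the four algebras in case (iv) of Theorem 1 occur. The answer affects neither Theorem 2 nor the possible values of $d$. The most intriguing of them is $su(2)_{21}$, for which $U$ has spin $7/2$. The condition of Lemma 1 is then solved by the icosahedral quantum code of Gross \cite{Gross}, so this case cannot be excluded on those grounds. It would be interesting to construct a K3 model with this current algebra, or to rule it out by modular invariance.

\end{document}
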